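\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[english]{babel}
\usepackage{euscript}

\newcommand{\EE}{\EuScript{E}}
\newcommand{\head}[1]{\vskip 7 pt \noindent {\sc #1}.}
\newcommand{\fin}{\hfill$\Box$ \vskip 7 pt}

\begin{document}

\title[Deformations of the rqsdYM hierarchy and exotic cohomology]{Integrable deformations of the reduced quasi-classical self-dual Yang--Mills hierarchy, their symmetry algebras and exotic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each ordinary differential equation $y''=F(t,y,y')$ quadratic in $y'$ we attach a deformation of the reduced quasi-classical self-dual Yang--Mills equation and of its whole hierarchy. The deformed systems are involutive and have Lax representations with a non-removable parameter. They exhaust a natural class of Lax representations, and in four dimensions they strictly extend the known two-component generalization. We prove that two systems are contact equivalent exactly when their ordinary differential equations are related by a fibre-preserving transformation. We also find the full contact symmetry algebras and reduce their second exotic cohomology groups to those of finite-dimensional subalgebras.
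\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct and classify integrable deformations of the reduced quasi-classical self-dual Yang--Mills equation (rqsdYM), \cite{FKh},
\begin{equation}
u_{yz}=u_{tx}+u_y\,u_{xx}-u_x\,u_{xy}
\label{rq}
\end{equation}
and of all the members of its hierarchy.

Morozov \cite{M17,M18} proposed to derive Lax representations from the second exotic cohomology groups of symmetry algebras, and in \cite{M18II} he applied this method to (\ref{rq}). The symmetry algebra of (\ref{rq}) is the first term of a series $\mathfrak{s}_m=\mathfrak{s}_\diamond\ltimes\mathfrak{s}_{m,\infty}$, $m\ge2$. An exotic 2-cocycle of the six-dimensional algebra $\mathfrak{s}_\diamond$ led him to the generalization
\begin{equation}
u_{yz}=u_{tx}+u_y\,u_{xx}-u_x\,u_{xy}+s,\qquad s_x=s_z=0,
\label{rqs}
\end{equation}
while $\mathfrak{s}_3$, $\mathfrak{s}_4$, $\mathfrak{s}_5$ gave three members of a hierarchy, in which $s$ does not appear. This undeformed hierarchy was written for every $m$ in \cite{M19}, see also \cite{Pavlov,Dunajski,BP}. One more deformation of (\ref{rq}), without functional parameters, was found in \cite{M20}. Deformations of heavenly equations by arbitrary functions were constructed in \cite{KM}. In \cite{M18II,M19,M20} the cohomology is computed for $\mathfrak{s}_\diamond$ and is shown only to be contained in that of the full algebra.

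In this paper we consider the equation
\begin{equation}
\fl
u_{yz}=u_{tx}+u_y\,u_{xx}-u_x\,u_{xy}-f_0+f_1\,(x\,u_{xx}-u_x)
+f_2\,(x\,u_{xz}+2\,u\,u_{xx}-2\,u_z-u_x^2)
\label{new}
\end{equation}
with arbitrary functions $f_0$, $f_1$, $f_2$ of $t$ and $y$. It is the first member $\EE_2(f)$ of a hierarchy $\EE_m(f)$, $m\ge2$, which is governed by the ordinary differential equation
\begin{equation}
y''=-f_0+f_1\,y'-f_2\,(y')^2.
\label{ode}
\end{equation}
We prove the following for all $m\ge2$.
\begin{itemize}
\item System $\EE_m(f)$ is involutive and has a Lax representation with a non-removable parameter (Theorem 1).
\item Every integrable Lax distribution of the same algebraic type, over any second order {\sc ode}, comes from a solution of some $\EE_m(f)$ (Theorem 2).
\item Systems $\EE_m(f)$ and $\EE_m(\tilde f)$ are contact equivalent if and only if their equations (\ref{ode}) are fibre-preserving equivalent. The symmetry algebra of $\EE_m(f)$ is $\mathfrak{a}_f\ltimes\mathfrak{s}_{m,\infty}$, where $\mathfrak{a}_f$ consists of the fibre-preserving symmetries of (\ref{ode}) (Theorem 3 and Corollary 2).
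\item The second exotic cohomology groups of this algebra equal those of $\mathfrak{a}_f$. In particular, the class found in \cite{M18II} is, up to a factor, the only one for every $\mathfrak{s}_m$ (Theorem 4).
\end{itemize}
The classification shows that $f_2$ can be normalized to zero, while $f_0$ and $f_1$ are essential. Thus (\ref{new}) has one more essential function of two variables than (\ref{rqs}).

The closest geometric result is due to Calderbank \cite{Calderbank}, who extended a construction of Dunajski and West \cite{DW}. He described a class of self-dual conformal structures by a gauge field equation for four vector fields over a projective surface. The Lax pair of (\ref{new}) belongs to his class, and Theorem 2 reduces the whole class to the single scalar equation (\ref{new}). The characteristic varieties of $\EE_m(f)$ are rational normal scrolls, whose role in dispersionless hierarchies was shown by Ferapontov and Kruglikov \cite{FK}.

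\section{Preliminaries}

We work locally and in the real-analytic category.

\subsection{Symmetries, differential coverings and involutivity}

We use the terminology of \cite{KV}. The jet spaces of a function $u$ are denoted by $J^k$, and the total derivatives by $D_t$, $D_y$, etc. For a system $\EE$ we write $\mathrm{Sym}(\EE)$ for the Lie algebra of germs of its infinitesimal contact symmetries. A {\it covering}, or Lax representation, of $\EE$ is an over-determined system for a new unknown that is compatible by virtue of $\EE$. Two coverings are {\it equivalent} if they are related by an invertible change of the fibre variables, which may depend on the jets of $u$. A parameter is {\it non-removable} if its different values give non-equivalent coverings.

Two standard results will be used.

(A) \cite[Chapters VIII, IX]{BCGGG}. Suppose that the symbols of a second order system for one unknown are linearly independent and generate an ideal with a linear free resolution and with constant Hilbert series. Then the symbol is involutive. If also every 2-jet of the system extends to a 3-jet of its prolongation, then the system is involutive, and each of its 2-jets is the jet of a solution.

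(B) The Eagon--Northcott theorem, \cite[\S\,A2.6]{Eisenbud}. Let $M_a$, $N_a$, $0\le a\le m-1$, be linear forms in $m+2$ variables. Suppose that the complex zero set of the minors $Q_{ab}=M_aN_b-M_bN_a$ has dimension at most 3. Then the $Q_{ab}$, $a<b$, are linearly independent, and their ideal has a linear free resolution. Its syzygies are generated by the cyclic sums
\begin{equation}
\sum_{(abc)}M_c\,Q_{ab}=0,\qquad \sum_{(abc)}N_c\,Q_{ab}=0,
\label{syz}
\end{equation}
and the quotient ring has Hilbert series $(1+(m-1)\,\zeta)\,(1-\zeta)^{-3}$.

\subsection{Exotic cohomology}

For a closed 1-form $\mu$ on a Lie algebra $\mathfrak{g}$, the {\it exotic cohomology} $H^*_\mu(\mathfrak{g})$ is the cohomology of $d_\mu\omega=d\omega+\mu\wedge\omega$, where $d$ is the Chevalley--Eilenberg differential. We allow $\mu=0$. For algebras of germs the cochains depend on finite jets of their arguments at the base point. In other words, they are finite sums of exterior products of Maurer--Cartan forms.

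Put $\mathbb{R}_m[h]=\mathbb{R}[h]/\langle h^{m+1}\rangle$. The algebra $\mathfrak{s}_m$ of \cite{M18II} can be realized by vector fields as follows. The ideal is $\mathfrak{s}_{m,\infty}=\mathbb{R}_m[h]\otimes\{A(t,z)\,\partial_z\}$, and $\mathfrak{s}_\diamond$ has the basis
\begin{equation}
\fl
-h\,\partial_h,\quad \partial_t,\quad t\,\partial_t+\case{1}{2}\,h\,\partial_h,\quad
\case{1}{2}\,t\,(t\,\partial_t+h\,\partial_h),\quad h\,\partial_t,\quad h\,(t\,\partial_t+h\,\partial_h).
\label{basis}
\end{equation}
Let $\alpha$, $\beta_0$, $\beta_1$, $\beta_2$, $\gamma_0$, $\gamma_1$ be the dual basis. The closed 1-forms are the multiples of $\alpha$, and by \cite[Theorem 1]{M18II}
\begin{equation}
H^2_{\lambda\alpha}(\mathfrak{s}_\diamond)=
\left\{
\begin{array}{ll}
\mathbb{R}\,[\gamma_0\wedge\gamma_1], & \lambda=-2,\\
\{0\}, & \lambda\ne-2.
\end{array}
\right.
\label{H2fin}
\end{equation}

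\section{The rqsdYM hierarchy and its integrable generalization}

\subsection{Lax representation}

Fix $m\ge2$ and take the independent variables $t,y,z_0,\dots,z_{m-1}$. We write $x=z_{m-1}$, $z_m=u$, $z_{-1}=0$, $D_k=D_{z_k}$, and $u_k=u_{z_k}$. The indices $i,j$ run from $1$ to $m-1$, and $a,b,c$ run from $0$ to $m-1$. Put
\[
\fl
f=f_0+f_1\,w+f_2\,w^2,\qquad
r_k=(k-1)\,f_0\,z_{k-1}+k\,f_1\,z_k+(k+1)\,f_2\,z_{k+1},
\]
and $R=\sum_{k=0}^{m-1}r_k\,D_k$. Define the vector fields
\[
\fl
\begin{array}{lll}
M_0=D_t+R+u_y\,D_x,\quad & N_0=D_y,\quad & L_0=M_0-w\,N_0+f\,\partial_w,\\
M_i=D_{i-1}+u_i\,D_x, & N_i=D_i, & L_i=M_i-w\,N_i.
\end{array}
\]
System $\EE_m(f)$ consists of the $m(m-1)/2$ equations $E_{ab}=0$, where $E_{ab}=-E_{ba}$ and
\begin{eqnarray}
\fl
E_{ij}=M_i(u_j)-M_j(u_i),
\label{Eij}
\\
\fl
E_{0i}=M_0(u_i)-M_i(u_y)+i\,f_0\,u_{i+1}-(m-i)\,f_1\,u_i-f_2\,((m+1-i)\,u_{i-1}+u_i\,u_x).
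\label{E0i}
\end{eqnarray}
Here and below we use the conventions $u_m=-1$, $D_m=0$, $L_m=0$. For $m=2$ and $z_0=z$ this is equation (\ref{new}).

\head{Theorem 1}
{\it
(i) For a given function $u$ the distribution $\langle L_0,\dots,L_{m-1}\rangle$ is integrable if and only if $u$ is a solution to $\EE_m(f)$.

(ii) Each solution $\Lambda(t,y)$ to $\Lambda_t-\Lambda\,\Lambda_y=f(t,y,\Lambda)$ defines a covering
\begin{equation}
\left\{
\begin{array}{lcl}
q_t&=&\Lambda\,q_y-u_y\,q_x-R(q),\\
q_{z_{i-1}}&=&\Lambda\,q_{z_i}-u_i\,q_x
\end{array}
\right.
\label{cov}
\end{equation}
whose compatibility conditions are $\EE_m(f)$. Different solutions give non-equivalent coverings, so the initial condition $\Lambda(t_0,y)=\lambda$ introduces a non-removable parameter.

(iii) System $\EE_m(f)$ is involutive. Its general solution depends on $m$ functions of three variables.
}

\head{Proof}
(i) We claim that
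\begin{eqnarray}
\fl
[L_i,L_j]=E_{ij}\,D_x,
\label{c1}
\\
\fl
[L_0,L_i]=E_{0i}\,D_x-i\,f_0\,L_{i+1}-(i-1)\,f_1\,L_i
\nonumber
\\
+f_2\,(w\,L_i-(i-1)\,L_{i-1}-(m-1)\,u_i\,L_{m-1}).
\label{c2}
\end{eqnarray}
The first identity is immediate. For the second one we have
\[
\fl
[L_0,L_i]=(M_0(u_i)-M_i(u_y))\,D_x-f\,D_i-[D_{i-1},R]+w\,[D_i,R]-u_i\,[D_x,R],
\]
\[
\fl
[D_k,R]=k\,(f_0\,D_{k+1}+f_1\,D_k+f_2\,D_{k-1})+m\,f_2\,u_k\,D_x.
\]
In the last four terms of $[L_0,L_i]$ the coefficients at $f_0$, $f_1$, $f_2$ are, respectively,
\[
\fl
-i\,L_{i+1}+i\,u_{i+1}\,D_x,\qquad -(i-1)\,L_i-(m-i)\,u_i\,D_x,
\]
\[
\fl
w\,L_i-(i-1)\,L_{i-1}-(m-1)\,u_i\,L_{m-1}-((m+1-i)\,u_{i-1}+u_i\,u_x)\,D_x.
\]
This gives (\ref{c2}). Since $L_0,\dots,L_{m-1},D_x$ are independent, (i) follows.

(ii) The fields $L_a$ are tangent to the hypersurface $w=\Lambda$, and (\ref{cov}) is the system $L_a(q)=0$ on it. So the first claim follows from (\ref{c1}), (\ref{c2}).

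The fibre variables are $q_{kl}=D_x^kD_y^l\,q$; we call $k+l$ the order of $q_{kl}$. The expression $L_{m-1}(q_{kl})=[L_{m-1},D_x^kD_y^l]\,q$ has order at most $k+l$. Suppose that a function $\tilde q$ of order exactly $n\ge0$ in the fibre variables satisfies (\ref{cov}) with $\tilde\Lambda$ in place of $\Lambda$. Then $L_{m-1}(\tilde q)+(\Lambda-\tilde\Lambda)\,D_x(\tilde q)=0$. The terms of order $n+1$ give
\[
(\Lambda-\tilde\Lambda)\sum_{k+l=n}\frac{\partial\tilde q}{\partial q_{kl}}\,q_{k+1,l}=0,
\]
whence $\tilde\Lambda=\Lambda$.

(iii) Regard $M_a$, $N_a$ as linear forms on covectors $\xi$. The symbol of $E_{ab}$ is $Q_{ab}=M_aN_b-M_bN_a$. The zero set of these quadrics is the union of the two-dimensional planes
\begin{equation}
P_w=\{\xi \mid M_a(\xi)=w\,N_a(\xi)\ \mbox{for all}\ a\},\qquad w\in\mathbb{CP}^1,
\label{Pw}
\end{equation}
where $P_\infty$ is given by $N_a(\xi)=0$. Hence (B) applies at every point.

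The fields $L_1,\dots,L_{m-1},D_x$ are related to $D_0,\dots,D_{m-1}$ by a unitriangular matrix polynomial in $w$. Substitute (\ref{c1}), (\ref{c2}) into the Jacobi identity for $L_a$, $L_b$, $L_c$, expand in the former basis, and take the coefficient at $D_x$. We find that $\sum_{(abc)}L_c(E_{ab})$ is a linear combination of the functions (\ref{Eij}), (\ref{E0i}), with coefficients that are defined on $J^2$ and polynomial in $w$. Comparing the powers of $w$, we get the same property for
\[
\sum_{(abc)}M_c(E_{ab})\qquad\mbox{and}\qquad\sum_{(abc)}N_c(E_{ab}).
\]
The prolonged system is an inhomogeneous linear system for the third derivatives. By (B), all linear relations among its homogeneous parts follow from (\ref{syz}). We have just shown that on $\EE_m(f)$ these relations hold for the full equations. So every 2-jet of the system extends, and (A) gives involutivity. By the Hilbert series in (B), the last non-zero Cartan character is the third one and equals $m$.
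\fin

\noindent
{\sc Remark 1}.
The graph of a function $w(t,y,z_0,\dots,z_{m-1})$ is tangent to all the $L_a$ when $M_0(w)=w\,w_y+f$ and $M_i(w)=w\,w_{z_i}$. For $m=2$, $f=-s$ this is the nonlinear covering of (\ref{rqs}) found in \cite{M18II}. The function $\Lambda$ is a variable spectral parameter in the sense of \cite{BZM}.
\hfill$\diamond$

\subsection{Completeness of the family}

We now interpret $u$ as a Taylor coefficient of a wave function at $w=\infty$. This is a familiar device in twistor theory, cf.\ \cite{Dunajski,BP}. Put $h=1/w$ and
\[
\delta=(f_2\,h+f_1\,h^2+f_0\,h^3)\,\partial_h,\qquad V=h\,\partial_t-\partial_y-\delta.
\]
Then $V=h\,(\partial_t-w\,\partial_y+f\,\partial_w)$ spans the direction field of (\ref{ode}), with $y'=-w$. For any series $Z=\sum z_kh^k$ we have $\delta Z=\sum r_k\,h^{k+1}$.

Let $\Sigma$ be a manifold of dimension $m+2$ fibred over the $(t,y)$-plane. We call a vector field on $\Sigma\times\mathbb{R}_h$ {\it admissible} if its $\Sigma$-component is affine in $h$ and its projection to the $(t,y,h)$-space is $p\,V$ for a function $p$ on $\Sigma$. Such fields have the form
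\[
\fl
K=h\,A-B-p\,\delta,\qquad A(t)=B(y)=p,\qquad A(y)=B(t)=0,
\]
where $A$, $B$ are vector fields on $\Sigma$.

\head{Lemma}
{\it
Let $t,y,z_0,\dots,z_{m-1}$ be coordinates on $\Sigma$. A function $u=z_m$ is a solution to $\EE_m(f)$ if and only if there exist a function $z_{m+1}$ and $m$ admissible fields, independent at $h=0$, such that each of them satisfies
\begin{equation}
K(Z)=O(h^{m+2}),\qquad Z=\sum_{k=0}^{m+1}z_k\,h^k+O(h^{m+2}).
\label{KZ}
\end{equation}
In this case the fields span the same distribution as $h\,L_0,\dots,h\,L_{m-1}$.
}

\head{Proof}
Condition (\ref{KZ}) means that $B(z_0)=0$ and
\begin{equation}
A(z_k)=B(z_{k+1})+p\,r_k,\qquad 0\le k\le m.
\label{AB}
\end{equation}
Since $B(t)=B(z_0)=0$, we may pass to linear combinations over functions on $\Sigma$ and assume that the $m$ fields have $B=N_0,\dots,N_{m-1}$. For $B=N_a$ equations (\ref{AB}) with $k<m$ say that $A=M_a$, that is, $K=h\,L_a$. The equations with $k=m$ read
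\[
D_i(z_{m+1})=M_i(u),\qquad (D_y+(m+1)\,f_2)\,z_{m+1}=\Psi,
\]
where $\Psi=M_0(u)-(m-1)\,f_0\,x-m\,f_1\,u$. This is a Frobenius system for $z_{m+1}$ with parameters $t$, $z_0$. It is solvable exactly when
\[
\fl
D_jM_i(u)-D_iM_j(u)=0,\qquad D_i\Psi-(D_y+(m+1)\,f_2)\,M_i(u)=0.
\]
The first left-hand side is $E_{ij}$. By the formula for $[D_i,R]$, the second one is $E_{0i}$.
\fin

The next theorem shows that neither a more general {\sc ode} nor more general coefficients of the Lax fields give anything new.

\head{Theorem 2}
{\it
Let $e_0,\dots,e_{m-1}$ be a frame along the fibres of $\Sigma$, let the fields $e_t$, $e_y$ on $\Sigma$ project to $\partial_t$, $\partial_y$, and let $F(t,y,w)$ be any function. Suppose that
\begin{equation}
X_0=e_t-w\,e_y+F\,\partial_w,\qquad X_i=e_{i-1}-w\,e_i
\label{X}
\end{equation}
span an integrable distribution. Then, after a change of $(t,y)$ and the induced change of $w$, there are fibre coordinates $z_0,\dots,z_{m-1}$ in which this distribution is $\langle L_0,\dots,L_{m-1}\rangle$ for a solution to some $\EE_m(f)$.
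}

\head{Proof}
The field $[X_0,X_i]+F\,e_i$ is tangent to the fibres of $\Sigma$ and has degree at most 2 in $w$. By integrability $[X_0,X_i]$ is a combination of the $X_j$, so it is annihilated by the covector $\xi$ with $\xi(e_k)=w^{m-1-k}$. Hence $w^{m-1-i}F$ is a polynomial of degree at most $m+1$. Taking $i=m-1$ and $i=1$, we see that $F$ is a polynomial of degree at most 3.

The corresponding {\sc ode} thus describes the geodesics of a projective structure. Choose coordinates in which the curves $t=\mathrm{const}$ are geodesics. Then the cubic term vanishes, and $F=f$ is quadratic. This change acts on $w$ by a M\"obius transformation, and it preserves the form (\ref{X}). Indeed, $X_0$ only has to be divided by a factor linear in $w$. For the $X_i$, identify $e_k$ with the monomial $\sigma_0^{m-1-k}\sigma_1^k$. Then the $X_i$ span the binary forms divisible by $\sigma_0-w\,\sigma_1$, and a linear substitution of $\sigma_0$, $\sigma_1$ gives the new frame.

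The fields $h\,X_a$ are admissible and span an integrable distribution near $h=0$. At $h=0$ it equals $\langle e_y,e_1,\dots,e_{m-1}\rangle$, so it has a first integral $Z=\sum z_kh^k$ with $e_0(z_0)\ne0$. The equations $X_i(Z)=0$ give $e_k(Z)=h^k\,e_0(Z)$. Therefore the matrix $e_k(z_l)$, $0\le k,l\le m-1$, is triangular and invertible, and $z_0,\dots,z_{m-1}$ are fibre coordinates. It remains to apply the Lemma.
\fin

By \cite[\S\,3]{Calderbank}, the integrable pairs (\ref{X}) with $m=2$ are locally the Lax pairs of the self-dual conformal structures of signature $(2,2)$ that carry a self-dual $\beta$-surface foliation. This gives

\head{Corollary 1}
{\it
These conformal structures are locally exactly those defined by the symbol of equation (\ref{new}) on its solutions.
}

\subsection{Contact equivalence and symmetry algebras}

We combine the coordinates $z_0,\dots,z_m$ of $J^0$ into one function $Z=\sum_{k=0}^m z_kh^k$ with values in $\mathbb{R}_m[h]$. There are two natural kinds of point transformations.

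{\it Lifts.} A fibre-preserving transformation $\tilde t=\tau(t)$, $\tilde y=Y(t,y)$ takes (\ref{ode}) to an equation of the same form with some $\tilde f$. Its prolongation satisfies
\begin{equation}
\tilde h=\frac{\tau'\,h}{Y_y-h\,Y_t},\qquad V=(Y_y-h\,Y_t)\,\tilde V.
\label{prol}
\end{equation}
We lift it to $J^0$ by the rule $\sum\tilde z_k\tilde h^k\equiv\sum z_kh^k \bmod h^{m+1}$.

{\it Gauge transformations.} Let $g=\sum_{k=0}^m g_k(t,y,z)\,h^k$ satisfy
\begin{equation}
V(g)\equiv0\ \bmod h^{m+1}
\label{Vg}
\end{equation}
and $\partial_zg_0\ne0$. We put $\tilde t=t$, $\tilde y=y$, $\tilde Z=g(t,y,Z,h)$, where the right-hand side is expanded in powers of $h$. Condition (\ref{Vg}) is a triangular system of linear {\sc ode}s in $y$. So $g$ is determined by $m+1$ arbitrary functions $g_k(t,y_0,z)$.

\head{Theorem 3}
{\it
The lifts map $\EE_m(f)$ to $\EE_m(\tilde f)$, and the gauge transformations preserve $\EE_m(f)$. Every contact transformation between two systems of this family is a gauge transformation followed by a lift. In particular, the systems are contact equivalent if and only if their equations (\ref{ode}) are fibre-preserving equivalent.
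}

\head{Proof}
Both kinds of transformations are triangular in $z_0,\dots,z_m$, so they take graphs to graphs. Let $u$ be a solution, and take $Z$ and $K$ as in (\ref{KZ}).

For a lift, the functions $(Y_y-h\,Y_t)^{-1}$ and $h\,(Y_y-h\,Y_t)^{-1}$ are affine in $\tilde h$. Hence the fields $(Y_y-h\,Y_t)^{-1}K$ are admissible for $\tilde f$, and they satisfy (\ref{KZ}) with $Z$ re-expanded in $\tilde h$. For a gauge transformation, add a term $g_{m+1}h^{m+1}$ so that $V(g)=O(h^{m+2})$. Then $K(\tilde Z)=p\,V(g)+g_z\,K(Z)=O(h^{m+2})$. In both cases the Lemma shows that solutions go to solutions. By Theorem 1(iii) this proves the first assertion.

Now let $\Phi$ be a contact transformation that maps an open part of $\EE_m(f)\subset J^2$ onto an open part of $\EE_m(\tilde f)$.

\vskip 3 pt
{\it Step 1: $\Phi$ is a point transformation.}
The 2-jets over a point of $J^1$ are Lagrangian planes of the contact hyperplane. Take a 2-jet of the system as the origin and the vertical plane as its complement. Nearby 2-jets become symmetric matrices $U$. By quasilinearity, those of the system fill the linear space $\Gamma$ annihilated by the $Q_{ab}$.

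The preimage under $\Phi$ of the vertical plane is another Lagrangian complement. The coordinate associated with it is
\[
U\,(1-C\,U)^{-1}=U+U\,C\,U+\dots
\]
for some symmetric $C$. The second system is also quasilinear, so this map takes $\Gamma$ into a linear space of the same dimension. That space is its own tangent space at $0$, which is $\Gamma$. Thus $U\,C\,U\in\Gamma$ for all $U\in\Gamma$.

Take $\xi\in P_w$, $\eta\in P_{w'}$ with real $w\ne w'$, and $U=\xi^2+\eta^2$. As $\xi^2,\eta^2\in\Gamma$, we get $C(\xi,\eta)\,\xi\eta\in\Gamma$. Applying $Q_{0,m-1}$ gives
\[
C(\xi,\eta)\,(w-w')\,(\xi_y\,\eta_x-\xi_x\,\eta_y)=0.
\]
Since $\xi_x$, $\xi_y$ are coordinates on $P_w$, it follows that $C(P_w,P_{w'})=0$. The planes $P_w$ span all covectors: $P_w$ contains $dy+w\,dt$ and a covector whose $z_k$-component is a monic polynomial in $w$ of degree $m-1-k$ for each $k$. Hence $C=0$, and $\Phi$ preserves the fibres of $J^1\to J^0$.

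\vskip 3 pt
{\it Step 2: $\tilde t=\tau(t)$ and $\tilde y=Y(t,y)$.}
Fix a point of $J^0$. A 1-jet over it is a tangent hyperplane, and $M_a$, $N_a$ are vectors in this hyperplane. Call a covector $\xi$ on $J^0$ {\it universal} if $Q_{ab}(\xi)=0$ for all $a$, $b$ and all 1-jets. Let $S(\xi)$ be the span of the tangent vectors $Q_{ab}(\xi,\cdot)$ over all $a$, $b$ and all 1-jets. Everything is polynomial in the first derivatives, so any open set of 1-jets gives the same notions. Both are therefore preserved by $\Phi$.

Let $\xi$ be universal. The coefficient at $u_tu_x$ in $Q_{0,m-1}(\xi)$ is $\xi_u^2$, so $\xi_u=0$. Then the coefficient at $u_y$ is $\xi_x^2$, so $\xi_x=0$. If all the components $\xi_{z_k}$ vanish, then $\xi\in\langle dt,dy\rangle$. Otherwise take the largest $k$ with $\xi_{z_k}\ne0$. We have $M_{k+1}(\xi)\ne0=N_{k+1}(\xi)$. This forces $N_a(\xi)=0$ for all $a$, that is, $\xi\in\langle dt,dz_0\rangle$. Conversely, both planes consist of universal covectors.

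For $\xi\in\langle dt,dz_0\rangle$ the numbers $M_a(\xi)$ do not depend on the 1-jet. Modulo $\partial_u$, the vectors $M_a(\xi)\,N_b-M_b(\xi)\,N_a$ then lie in a fixed space of dimension at most $m-1$. So $\dim S(\xi)\le m$. On the other hand, $S(dy)$ is spanned by the vectors
\begin{equation}
M_i=\partial_{z_{i-1}}+u_i\,\partial_x+(u_{i-1}+u_i\,u_x)\,\partial_u.
\label{Mi}
\end{equation}
As the 1-jet varies, they span the space $\langle\partial_{z_0},\dots,\partial_{z_m}\rangle$ of dimension $m+1$. Thus $\Phi$ cannot interchange the two planes. It preserves $\langle dt,dy\rangle$ and the intersection $\langle dt\rangle$, as required.

\vskip 3 pt
{\it Step 3: the action on $M_a$ and $N_a$.}
After composing $\Phi$ with the inverse of a lift, and changing $\tilde f$ accordingly, we may assume that $\tilde t=t$, $\tilde y=y$. For a fixed 1-jet, the vectors $Q_{ab}(dy+w\,dt,\cdot)$ span $\langle M_i-w\,N_i\rangle$, so this space is preserved. On its annihilator we have $Q_{ij}=0$ and $Q_{0i}=N_i\,(M_0-w\,N_0)$. The common zeros there form the union of $\langle dt,dy\rangle$ and $P_w$. Hence $P_w$ is preserved, which means that
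\[
\Phi_*(M_a-w\,N_a)=\sum_b\kappa_{ab}(w)\,(\tilde M_b-w\,\tilde N_b).
\]
The components of the vectors $\tilde M_b-w\,\tilde N_b$ along $t,\tilde z_0,\dots,\tilde z_{m-2}$ form a unitriangular polynomial matrix, so the $\kappa_{ab}$ are polynomials. The $\tilde N_b$ are independent, so comparison of the highest powers of $w$ shows that the $\kappa_{ab}$ do not depend on $w$. Thus
\begin{equation}
\Phi_*M_a=\sum_b\kappa_{ab}\,\tilde M_b,\qquad \Phi_*N_a=\sum_b\kappa_{ab}\,\tilde N_b.
\label{kappa}
\end{equation}

\vskip 3 pt
{\it Step 4: $\Phi$ is a gauge transformation.}
By the definition of $M_a$ and $N_a$ we have $h\,M_a(Z)-N_a(Z)=N_a(y)\,\delta Z$ in $\mathbb{R}_m[h]$. The same identity holds for the second system. So (\ref{kappa}) implies that $G=\tilde Z\circ\Phi$ satisfies
\begin{equation}
h\,M_a(G)-N_a(G)=N_a(y)\,\tilde\delta G.
\label{G}
\end{equation}
Identify $\langle\partial_{z_0},\dots,\partial_{z_m}\rangle$ with $\mathbb{R}_m[h]$ by means of $dZ$. Then $N_i=h\,M_i$, and (\ref{G}) with $a=i$ reads $dG(h\,M_i)=h\,dG(M_i)$. The vectors (\ref{Mi}) span $\mathbb{R}_m[h]$, hence $G_{z_k}=h^k\,G_{z_0}$. Since $h$ is nilpotent, $G$ is a polynomial in $z_1,\dots,z_m$, and it extends to all values of these variables. Taylor's formula gives $G=g(t,y,Z,h)$, where $g$ is the restriction of $G$ to $z_1=\dots=z_m=0$. Moreover, $g_z$ is invertible because $\Phi$ is.

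Now $\tilde\delta G=(\tilde\delta g)(Z)+g_z(Z)\,\tilde\delta Z$, and (\ref{G}) with $a=0$ becomes
\[
(\tilde Vg)(Z)=g_z(Z)\,(\tilde\delta-\delta)\,Z.
\]
At $z_1=\dots=z_m=0$ this gives $\tilde Vg=0$. Then $(\tilde\delta-\delta)\,Z=0$ for all $Z$, so $\tilde\delta=\delta$ on $\mathbb{R}_m[h]$, and $g$ satisfies (\ref{Vg}). Thus $\Phi$ is a gauge transformation of $\EE_m(f)$.

For $m\ge3$ the equality $\tilde\delta=\delta$ means $\tilde f=f$. For $m=2$ it gives $\tilde f_1=f_1$ and $\tilde f_2=f_2$. Since $\Phi$ preserves equation (\ref{new}), we get $\tilde f_0=f_0$ as well.
\fin

\noindent
{\sc Corollary 2}.
{\it
Let $\mathfrak{a}_f$ be the finite-dimensional algebra of fibre-preserving point symmetries of (\ref{ode}). Then $\mathrm{Sym}(\EE_m(f))=\mathfrak{a}_f\ltimes\mathfrak{n}$ with $\mathfrak{n}\cong\mathfrak{s}_{m,\infty}$. In particular, $\mathrm{Sym}(\EE_m(0))\cong\mathfrak{s}_m$ for all $m\ge2$.
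}

\head{Proof}
Apply Theorem 3 to local flows. Each symmetry projects to an element of $\mathfrak{a}_f$, and the lifts split this projection. The kernel $\mathfrak{n}$ consists of the fields $g\,\partial_z$ with $g$ subject to (\ref{Vg}). Restriction to $y=y_0$ identifies $\mathfrak{n}$ with $\mathfrak{s}_{m,\infty}$. Conjugation by a lift changes only the arguments $t$, $y$, $h$ of $g$, according to (\ref{prol}). So $\mathfrak{a}_f$ acts on $\mathfrak{n}$ through its prolongation to the $(t,y,h)$-space.

For $f=0$ the first integrals of $V$ are $h$ and $T=t+y\,h$. The algebra $\mathfrak{a}_0$ has the basis
\[
y\,\partial_y,\quad\partial_t,\quad t\,\partial_t+\case{1}{2}\,y\,\partial_y,\quad
\case{1}{2}\,t\,(t\,\partial_t+y\,\partial_y),\quad\partial_y,\quad t\,\partial_y.
\]
By (\ref{prol}), the prolongation of $\xi(t)\,\partial_t+\eta(t,y)\,\partial_y$ has the $h$-component $h\,(\xi'-\eta_y)+h^2\,\eta_t$. Hence these six fields act on functions of $T$ and $h$ as the fields (\ref{basis}) with $T$ in place of $t$.
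\fin

\subsection{The second exotic cohomology group}

The proof below starts with the standard weight argument, \cite[\S\,1.5]{Fuks}. For the ordinary second cohomology of current algebras see \cite{Zus,NW}.

\head{Theorem 4}
{\it
Let $\mathfrak{g}=\mathrm{Sym}(\EE_m(f))$. Every closed 1-form $\mu$ on $\mathfrak{g}$ comes from $\mathfrak{a}_f$, and the projection $\mathfrak{g}\to\mathfrak{a}_f$ induces an isomorphism $H^2_\mu(\mathfrak{a}_f)\cong H^2_\mu(\mathfrak{g})$. In particular, for all $m\ge2$
\[
H^2_{\lambda\alpha}(\mathfrak{s}_m)=
\left\{
\begin{array}{ll}
\mathbb{R}\,[\gamma_0\wedge\gamma_1], & \lambda=-2,\\
\{0\}, & \lambda\ne-2.
\end{array}
\right.
\]
}

\head{Proof}
Since $\mathfrak{n}=[\partial_z,\mathfrak{n}]$, closed 1-forms vanish on $\mathfrak{n}$. The projection splits, so the induced map in cohomology is injective. We show that it is onto.

After a translation the base point has $z=0$. Let $\EuScript{A}$ be the algebra of solutions to (\ref{Vg}) that do not depend on $z$. For $\varphi\in\EuScript{A}$ and $k\ge-1$ put $\varphi_k=\varphi\,z^{k+1}\partial_z$, so that $[\varphi_k,\psi_l]=(l-k)\,(\varphi\psi)_{k+l}$. A cochain is determined by its values on these elements and on $\mathfrak{a}_f$.

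With respect to $e=z\,\partial_z$ the element $\varphi_k$ has weight $k$, and $\mathfrak{a}_f$ has weight $0$. Every cochain is a finite sum of homogeneous ones. As $\mu(e)=0$, the action of $e$ on cochains is $d_\mu\,i_e+i_e\,d_\mu$. So cocycles of non-zero weight are exact, and it suffices to consider a 2-cocycle $\omega$ of weight $0$.

Put $\Omega(\varphi,\psi)=\omega(\varphi_{-1},\psi_1)$. Since $[1_{-1},\psi_1]=2\,\psi_0$, we can subtract the coboundary of a 1-form of weight $0$ and get $\Omega(1,\psi)=0$ for all $\psi$. The equation $d_\mu\omega(1_{-1},\varphi_{-1},\psi_2)=0$ then gives
\[
\Omega(\varphi,\psi)=\Omega(1,\varphi\psi)=0.
\]
For $v$ of weight $0$, all the terms of $d_\mu\omega(v,1_{-1},\psi_1)$ except $-2\,\omega(\psi_0,v)$ are multiples of values of $\Omega$. Hence $\omega(\psi_0,v)=0$. Thus $\omega$ vanishes whenever one argument lies in $\mathfrak{n}$, so it comes from $\mathfrak{a}_f$. The last assertion follows from Corollary 2 and (\ref{H2fin}).
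\fin

\section{First elements of the hierarchy}

The substitution $\tilde y=Y(t,y)$ with $Y_{yy}=f_2\,Y_y$ removes $f_2$ from (\ref{ode}). By Theorem 3 we may therefore put $f_2=0$ in this section.

\head{Corollary 3}
{\it
Let $f_2=0$. System $\EE_m(f)$ is contact equivalent to some $\EE_m(-s)$ with $s=s(t,y)$ if and only if $\partial_yf_1=0$. It is contact equivalent to $\EE_m(0)$ if and only if $\partial_yf_1=\partial_y^2f_0=0$.
}

\head{Proof}
By the chain rule, a fibre-preserving transformation keeps $f_2=0$ exactly when $Y=A(t)\,y+B(t)$. In this case
\[
\tau'\,\tilde f_1=f_1+2\,A'/A-\tau''/\tau'.
\]
So $\tilde f_1$ can be made zero if and only if $f_1$ depends on $t$ alone. These transformations preserve linearity of (\ref{ode}), and they reduce each linear equation to $y''=0$. This gives the second claim.
\fin

The remaining equivalences involve only three functions of one variable. Thus the contact classes of the systems $\EE_m(f)$ depend on two arbitrary functions of two variables.

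\subsection{Case $m=2$.}

Equation (\ref{new}) with $f=-s$ is (\ref{rqs}). Remark 3 of \cite{M18II} states that $s$ cannot be excluded from that system. Corollary 3 decides this question for each given function $s$: it is removable exactly when $s_{yy}=0$.

The choice $f=y\,w$ gives the equation
\[
u_{yz}=u_{tx}+(u_y+x\,y)\,u_{xx}-u_x\,u_{xy}-y\,u_x,
\]
which is not contact equivalent to (\ref{rqs}) for any function $s(t,y)$. Taking $\Lambda=\lambda-\case{1}{2}\,y^2$ in (\ref{cov}), we get its Lax representation
\[
\left\{
\begin{array}{lcl}
q_t&=&(\lambda-\case{1}{2}\,y^2)\,q_y-(u_y+x\,y)\,q_x,\\
q_z&=&(\lambda-\case{1}{2}\,y^2-u_x)\,q_x
\end{array}
\right.
\]
with the non-removable parameter $\lambda$.

\head{Remark 2}
For $f=-6\,y^2-t$ equation (\ref{ode}) is the first Painlev\'e equation. A fibre-preserving symmetry has the form $\xi(t)\,\partial_t+(A(t)\,y+B(t))\,\partial_y$, where $2\,A'=\xi''$ and
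\[
A''\,y+B''+(A-2\,\xi')\,(6\,y^2+t)=\xi+12\,y\,(A\,y+B).
\]
These conditions give successively $A=-2\,\xi'$, $\xi''=0$, $B=0$, $\xi=-4\,t\,\xi'$, and so $\mathfrak{a}_f=0$. By Theorem 4 the symmetry algebra of $\EE_m(f)$ has no non-zero closed 1-forms and has trivial second cohomology. Yet Theorem 1 applies to this system. Hence, in every dimension $m+2\ge4$, a non-trivial exotic 2-cocycle of the symmetry algebra is not necessary for a Lax representation with a non-removable parameter. An extension of the cohomological method beyond Lie algebras is developed in \cite{M21}.
\hfill$\diamond$

\subsection{Case $m=3$.}

Put $\chi=u_y+f_0\,z_1+2\,f_1\,z_2$, and let numerical subscripts of $u$ denote derivatives with respect to $z_0$, $z_1$, $z_2$. Then $\EE_3(f)$ is the system
\begin{eqnarray*}
u_{02}&=&u_{11}+u_2\,u_{12}-u_1\,u_{22},\\
u_{y1}&=&u_{t2}+f_1\,z_1\,u_{12}+\chi\,u_{22}-u_2\,u_{y2}-f_1\,u_2-2\,f_0,\\
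u_{y0}&=&u_{t1}+f_1\,z_1\,u_{11}+\chi\,u_{12}-u_1\,u_{y2}-2\,f_1\,u_1+f_0\,u_2.
\end{eqnarray*}
For $f=0$ it is the system of \cite[\S\,4.1]{M18II}, with $(x_1,\dots,x_5)=(t,z_1,y,z_0,z_2)$. For $f=-s$ it carries the generalization (\ref{rqs}) to this member of the hierarchy, where $s$ enters the principal part as well.

\subsection{Cases $m=4$ and $m=5$.}

With $x_6=z_3$ and $x_7=z_4$, systems $\EE_4(0)$ and $\EE_5(0)$ are those of \cite[\S\S\,4.2, 4.3]{M18II}. The last five equations of \S\,4.3 are reported there as not found in the literature. They are $E_{14}$, $E_{12}$, $E_{13}$, $E_{23}$, and $E_{01}$, after $u_{z_1z_3}$ is eliminated from $E_{23}$ by means of $E_{14}$, and $u_{z_1z_4}$ is eliminated from all five by means of $E_{24}$. Formulas (\ref{Eij}), (\ref{E0i}) give the deformations of both systems.

\end{document}
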